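\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Main}{Main Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}[Prop]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rank 2 bundles with $c_2=6,7,8$]{The moduli components of rank 2 bundles on projective space with second Chern class 6, 7 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible components of the moduli scheme of stable rank two bundles on $\PP^3$ with trivial determinant and second Chern class 6, 7 or 8. Apart from the closure of the instanton locus there are exactly two, four and four components, respectively. In each case exactly one of these is generically non-reduced.

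\noindent{\bf 2020 MSC:} 14D20, 14J60

\noindent{\bf Keywords:} Rank 2 bundles, Monads, Non-reduced components
\end{abstract}

\maketitle

\section{Introduction}

Let $\B(n)$ be the moduli scheme of stable rank 2 bundles on $\PP^3$ with $c_1=0$ and $c_2=n$. All its components have dimension at least $8n-3$. It is irreducible for $n\le2$ \cite{Ha}, and it has two components for $n=3,4$ \cite{ES,Ba,Ch}. Almeida, Jardim, Tikhomirov and Tikhomirov \cite[Main Theorem 2]{AJTT} proved that $\B(5)$ has three.

For larger $n$ there have been constructions \cite{Ein,KTT,TTV,FS}, but no classification. Hartshorne and Rao \cite{HR} listed the minimal monads for $n\le8$, which leaves the question of which monads give components. The recent paper of Fontes and Santos \cite{FS} records $n=6$ as the first open case, with two known components. We answer the question in the whole range of the Hartshorne--Rao table.

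Let $\mathcal I(n)\subset\B(n)$ be the open set of instanton bundles, defined by $H^1(E(-2))=0$. Denote by $\G(2,k)\subset\B(k+4)$, $\F(c,k)\subset\B(2c-1+k)$ and $\N(b)\subset\B(8-b)$, respectively, the sets of stable cohomology bundles of the monads
\begin{gather*}
\OO(-2)\oplus\OO(-1)^k\to\OO^{2k+4}\to\OO(2)\oplus\OO(1)^k,\\
\OO(-c)\oplus\OO(-1)^k\to\OO(c-1)\oplus\OO^{2k+2}\oplus\OO(1-c)\to\OO(c)\oplus\OO(1)^k,\\
\OO(-3)\to\OO(1)\oplus\OO(b)\oplus\OO(-b)\oplus\OO(-1)\to\OO(3).
\end{gather*}
The sets $\G(2,k)$ are the modified instantons of \cite{AJTT}. The sets $\F(c,0)$ and $\N(b)$ are families of Ein \cite{Ein}.

\begin{Main}\label{MT1}
For $n=6,7,8$, the irreducible components of $\B(n)$ not contained in $\overline{\mathcal I(n)}$ are exactly the closures of the following sets:
\begin{itemize}
\item $n=6$: $\G(2,2)$, $\F(3,1)$, of dimensions $45$, $47$;
\item $n=7$: $\G(2,3)$, $\F(3,2)$, $\N(1)$, $\F(4,0)$, of dimensions $53$, $54$, $55$, $65$;
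\item $n=8$: $\G(2,4)$, $\F(3,3)$, $\N(0)$, $\F(4,1)$, of dimensions $61$, $61$, $62$, $72$.
\end{itemize}
\end{Main}

According to Tikhomirov \cite{T1,T2}, $\mathcal I(n)$ is irreducible. Granting this for $n=6,7,8$, the schemes $\B(6)$, $\B(7)$, $\B(8)$ have exactly three, five and five components. We quote that statement only to obtain these totals. No proof below uses it.

\begin{Main}\label{MT2}
For $k=1,2,3$, the scheme $\B(k+5)$ is generically non-reduced along $\overline{\F(3,k)}$. Its tangent space at a general point of this component has dimension $48$, $56$, $64$, respectively. The other components in Main Theorem \ref{MT1} are generically smooth.
\end{Main}

All components of $\B(n)$ with $n\le5$ are generically smooth \cite{AJTT,CTT,Ein}, so $6$ is the least value of $c_2$ for which a generically non-reduced component exists. The number $48$ agrees with a computer calculation for one bundle of $\F(3,1)$ in \cite[Section 3]{FS}. For non-reduced components parametrizing sheaves that are not locally free, see \cite{Kl,La,JM}.

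The paper is organized as follows. Section \ref{monads} lists the minimal monads and reduces the problem to bounding the excess dimension of their parameter spaces. Section \ref{linear} treats the linear part of a monad, using Barth's normal form \cite{Ba} and an estimate for commuting pencils of symmetric matrices. Section \ref{irred} proves that $\G(2,k)$ and $\F(c,k)$ are irreducible. There we build monads one row at a time, an idea taken from \cite{CTT}. Sections \ref{small} and \ref{rest} show that the remaining types give no components, and Section \ref{final} completes the proofs.

\medskip
\noindent{\bf Notation and Conventions.}
\begin{itemize}
\item The field $\kk$ is algebraically closed of characteristic zero, $S$ is the coordinate ring of $\PP^3$, and $\OO=\OO_{\PP^3}$.
\item The cokernel of a matrix of forms is a graded $S$-module $N$. We write $\widetilde N$ for its sheaf and $\Supp N$ for the support of $\widetilde N$. The matrix is \emph{surjective} if $\widetilde N=0$.
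\item The \emph{width} of a matrix of linear forms is the dimension of the $\kk$-span of its columns.
\item $|Y|$ is the length of a finite scheme $Y$, and $h_Y$ is its Hilbert function.
\item The letters $h,h'$ denote general linear forms.
\end{itemize}

\section{Minimal monads and dimension counts}\label{monads}

Let $[E]\in\B(n)$ and $M=H^1_*(E)$. The following facts are due to Horrocks, Barth, Elencwajg, Hartshorne, Rao and Coand\u a. They are all stated in \cite[Introduction and Section 1]{Co}.

The bundle $E$ is the cohomology of a minimal self-dual monad $A^\vee\to B\xrightarrow{\beta}A$, unique up to isomorphism, and $M=\coker\beta$. Here $A=\bigoplus\OO(j)^{r_j}$, and $B=B_+\oplus\OO^w\oplus B_+^\vee$ carries the standard symplectic form, with $B_+=\bigoplus_{j>0}\OO(j)^{b_j}$. The monad equations say that the rows of $\beta$ are pairwise orthogonal.

Let $s_i$ be the second difference of $t\mapsto\dim M_t$ at $t=-i-1$. For $i\ge0$ the nonzero $s_i$ form a sequence $(s_0,\dots,s_m)$ of positive integers, the \emph{spectrum}. One has $n=s_0+2\sum_{i>0}s_i$, and $s_i=1$ with $0<i<m$ implies $s_{i+1}=1$. Moreover $r_{m+1}=s_m$, $r_j=0$ for $j>m+1$, and
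\[
r_j\le s_{j-1}-1\quad(1\le j\le m),\qquad r_{-j}\le\max(s_{j+1}-2,0)\quad(j\ge0).
\]

For $t<0$ we have $\dim M_t=h^0(A(t))-h^0(B(t))$, so $b_j=r_j+2s_j-s_{j-1}-s_{j+1}$. Hence for $6\le n\le8$ every non-instanton bundle has one of the following types. Exponents denote multiplicities, and $\delta$, $\mu$ are defined below.
\[
\begin{array}{|l|l|l|l|l|l|}\hline
\text{Type}&\text{Spectrum}&\text{Degrees of }A&\text{Degrees of }B_+&\delta&\mu\\\hline
\mathrm I(s,b)&(n-2s,s)&2^s,1^k&1^b&-\binom s2&kb\\
\mathrm{II}(b)&(n-6,3)&2^3,1^k,0&1^b&-3&kb+w\\
\mathrm{III}(3)&(n-4,1,1)&3,1^{n-5}&2&8-n&0\\
\mathrm{III}(4)&(n-6,1,1,1)&4,1^{n-7}&3&19-n&0\\
\mathrm{IV}(i,k)&(n-6,2,1)&3,2^i,1^k&2^i,1^{9-n+k}&9-n&i+2k\\\hline
\end{array}
\]
In type I we have $1\le s\le3$, $b\le2s-1$ and $k=n-4s+b$. In type II we put $s=3$, and $(n,b,k,w)$ is $(7,5,0,0)$, $(8,4,0,2)$ or $(8,5,1,2)$. In type IV we have $i\le1$ and $k\le n-7$. The types $\mathrm I(1,0)$, $\mathrm{III}(c)$ and $\mathrm{IV}(0,0)$ give the sets $\G(2,k)$, $\F(c,k)$ and $\N(b)$.

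The \emph{expected dimension} of a system of equations is the number of unknowns minus the number of equations. The \emph{excess} of a constructible set of solutions is its dimension minus the expected dimension. Its \emph{codimension} is the negative of its excess. Every component of the solution set has excess at least $0$.

We use two elementary counting rules.
\begin{itemize}
\item[(C1)] Fix some unknowns $p$. Suppose the equations involving the other unknowns have differential of corank at most $j$ with respect to them. Then the solutions over a set of $p$'s of codimension $c$ have excess at most $j-c$.
\item[(C2)] Suppose these equations are linear and homogeneous, and $p$ runs through a vector space $V$. Consider the pairs $(p,\sigma)$, where $\sigma\ne0$ is a linear dependence among the equations. The solutions over the locus of positive corank have excess $\dim\{(p,\sigma)\}-\dim V$.
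\end{itemize}

Fix a type. Let $\widehat\X$ be the scheme of all $\beta\colon B\to A$ that define a self-dual monad with stable cohomology. Let $\X\subset\widehat\X$ consist of the minimal ones. Its unknowns are those of $\widehat\X$ except for the $\mu$ entries of degree $0$, and it has $h^0(\wedge^2A)$ equations. Its components are invariant under $\mathrm{Aut}(A)\times\mathrm{Sp}(B)$ and under coordinate changes. So we may always replace rows of equal degree by general combinations of them.

As in \cite[Section 5]{AJTT}, take the symmetric square of the monad:
\[
C^\bullet:\quad\wedge^2A^\vee\to A^\vee\otimes B\to S^2B\oplus(A^\vee\otimes A)\to B\otimes A\to\wedge^2A.
\]
Its only cohomology is $S^2E$, in degree $0$. Put $\delta=-\sum(-1)^ih^0(C^i(-4))$.

\begin{Prop}\label{count}
(i) A component of $\X$ of excess $e$ has image of dimension $8n-3+\delta-\mu+e$ in $\B(n)$.

(ii) If this image is dense in a component of $\B(n)$, then $e\ge\mu+\max(0,-\delta)$.

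(iii) If $\mathfrak o$ is the tangent space to the $\mathrm{Aut}(A)\times\mathrm{Sp}(B)$-orbit of $\beta$, there is an exact sequence
\[
0\to T_\beta\widehat\X/\mathfrak o\to T_{[E]}\B(n)\to((\wedge^2M)_{-4})^*\to(\wedge^2M)_0 .
\]
Its last term is the cokernel of the differential of the equations of $\widehat\X$.
\end{Prop}

\begin{proof}
The maps $H^0(C^0)\to H^0(C^1)\to H^0(C^2)$ are the differentials of the action and of the equations. So (iii) follows from the hypercohomology spectral sequence of $C^\bullet$ and Serre duality.

By (iii), each orbit is open in its fibre over $\B(n)$. Since $H^0(S^2E)=0$, each orbit has dimension $h^0(C^0)-h^0(C^{-1})+h^0(C^{-2})$. Now (i) follows from $\sum(-1)^i\chi(C^i)=\chi(S^2E)=3-8n$.

The same count shows that every component of $\widehat\X$ has image of dimension at least $8n-3+\delta$. Together with the lower bound $8n-3$, this gives (ii).
\end{proof}

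Write $\beta$ in blocks along $B_+\oplus\OO^w\oplus B_+^\vee$:
\[
\beta=\begin{pmatrix}P&Q&C\\0&L&q\end{pmatrix}.
\]
The upper rows have degree at least $2$ and correspond to generators $\xi_i$ of $M$. The $k$ lower rows have degree $1$. If $\Phi$ is the symplectic form of $\OO^w$, the equations are
\begin{equation}\label{eqs}
L\Phi L^t=0,\qquad Pq^t+Q\Phi L^t=0,\qquad PC^t-CP^t+Q\Phi Q^t=0.
\end{equation}
In type II there is one more row $(0,0,\gamma)$, whose entries span $S_1$. We keep it fixed and restrict $P$ by the independent linear conditions $P\gamma^t=0$. The $4k$ equations between this row and $(0,L,q)$ hold identically, and add $4k$ to the excess.

Put $K=\coker P$, $N'=\coker L$, $M'=\sum S\xi_i\subset M$ and $N=M/M'$. By \eqref{eqs}, $q$ induces a surjection of sheaves from $\coker P^t$ onto $\widetilde{N'}$.

\begin{Lemma}\label{corank}
The corank of the last two groups of equations in \eqref{eqs} is at most:

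(a) $\dim(K\otimes N')_0+\dim(\wedge^2K)_0$, if $P$ and $L$ are fixed;

(b) $\dim(K\otimes N)_0+\dim(\wedge^2M')_0$, if only $L$ is fixed and the type is I, or II with $k=0$;

(c) $u+v$, if only $L$ is fixed, the type is I with $s\le2$, and $x\xi_1=0$ for some $0\ne x\in S_1$. Here $u=\dim(M/(S\xi_1+xM))_2$. If $s=1$ then $v=0$. If $s=2$ then $v=\dim(N/IN)_2$, where $I$ is the ideal of the second row of $P$.
\end{Lemma}

\begin{proof}
(a) Vary $Q$ and $q$ in the middle equations, and $C$ in the last ones.

(b) Varying the upper rows and $q$ leaves the cokernel $(K\otimes N)_0$ in the middle equations. Varying the $i$-th row by syzygies of the lower rows does not affect these equations. In the last equations it produces all $\xi_i\wedge r$, where $r$ is a relation of $M'$ of degree $2$.

(c) We may assume that $(x,0)^t$ is a column of $P$. The equations not involving the first row have corank $v$. They do not involve the column of $B_+^\vee$ paired with $(x,0)^t$. Varying that column and the first row leaves the cokernel $(M/(S\xi_1+xM))_2$ in the other equations.
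\end{proof}

For a module $D$ generated by $\xi_1,\dots,\xi_s$ in degree $-2$, filtering by the generators gives
\begin{equation}\label{wedge}
\dim(\wedge^2D)_0\le\sum_{0<j<s}\dim\bigl(D/(\xi_1,\dots,\xi_j)\bigr)_2.
\end{equation}
If $s=2$, then $(\wedge^2D)_0=(S/J)_4$, where $J$ is generated by the coefficients of the relations of $D$.

\section{Matrices of linear forms}\label{linear}

\begin{Lemma}\label{elem}
Let $L\colon\OO^w\to\OO(1)^k$ and $N'=\coker L$.

(i) If $L$ becomes surjective after adjoining $p$ columns of positive degree, then $\dim\Supp N'<p$.

(ii) If $L$ is surjective, then $N'_{k-1}=0$ and $\dim N'_{k-2}\le\binom{k+1}2$.

(iii) If $k=2$ and $\Supp N'$ is finite, then four general columns present a Cohen--Macaulay module with Hilbert function $2,4,4,\dots$.

(iv) If $k=2$, $\dim\Supp N'\le1$ and $L$ has width $b\in\{4,5\}$, then $\dim N'_t\le2+(6-b)(t+1)$.
\end{Lemma}

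\begin{proof}
Columns are ample divisors on $\PP^{k-1}\times\PP^3$, which gives (i). Parts (ii) and (iii) follow from the Buchsbaum--Rim complexes of $k+3$, respectively four, general columns.

In (iv), suppose that every linear form has a kernel on $N'_{-1}$. Since $\dim N'_0>1$, one generator is then killed by all of $S_1$. This leaves at most one further relation, so $\Supp N'$ contains a plane. Hence $h$ is injective on $N'_{-1}$, and $\dim(N'/hN')_0=6-b$. By (ii), $N'/(h,h')N'$ vanishes in positive degrees. So $\dim(N'/hN')_t\le6-b$ for all $t\ge0$.
\end{proof}

Let $W$ be a symplectic space of dimension $w$. Let $\LL(k,w)$ be the scheme of $k$-tuples of pairwise orthogonal rows in $W\otimes S_1$. Its expected dimension is $4kw-10\binom k2$. The equations for a new row are linear of corank $\dim N'_1$, where $N'$ is the cokernel of the previous rows.

A first row of width $\rho$ has codimension $(4-\rho)(w-\rho)$ and gives corank $\binom{5-\rho}2$. Hence $\LL(2,w)$ has excess $0$ for $w\ge4$, and it is irreducible for $w\ge6$.

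Let $\LL^\circ(k,w)$ be the open set where $\OO(-1)^k\to W\otimes\OO\to\OO(1)^k$ restricts on some line to a monad with trivial cohomology bundle. If $w=2k$, it contains all $L$ with $\dim\Supp N'\le1$. If $w=2k+2$, it contains all $L$ with $\Supp N'$ finite. Indeed, the middle cohomology $F$ is then reflexive of rank 2 with $c_1(F)=0$ and $H^0(F(-1))=0$, so the Grauert--M\"ulich theorem \cite[Chapter 3]{HL} applies.

\begin{Lemma}\label{comm}
Let $3\le k\le5$. The pairs $(X,Y)$ of commuting symmetric $k\times k$ matrices of linear forms on $\PP^1$ form a set of dimension at most $k(k+2)$. Equivalently, its excess is at most $k(k-3)/2$.
\end{Lemma}

\begin{proof}
Put $m=\binom{k+1}2$, so that the claimed bound is $2m+k$. For a constant symmetric matrix $T$, let $c(T)$ be the dimension of its symmetric centralizer, $o(T)$ the dimension of its orthogonal orbit, and $\nu(T)$ the number of its distinct eigenvalues.

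The two maps $\operatorname{ad}T$ between symmetric and skew matrices are adjoint up to sign. So $o(T)=m-c(T)$, and this is half the dimension of the conjugacy class of $T$. In particular $o(T)-\nu(T)\ge k-3$ if $T$ is not scalar. Similar symmetric matrices are orthogonally similar, so those of a given Jordan type form a set of dimension $o+\nu$. Finally, $T$ is an orthogonal sum of Jordan blocks, so it commutes with a regular symmetric matrix.

Stratify the pencils $X$ by the Jordan type of their general member, with invariants $c$ and $\nu$. By $GL_2$-invariance we may assume that $X(0)$ and $X(\infty)$ have this type. The pairs $(X(0),Y(0))$ and $(X(\infty),Y(\infty))$ each depend on $m+\nu$ parameters. This settles the case $2\nu\le k$.

If $2\nu>k$, then $c\le2k-2$, because $k\le5$. The symmetric centralizer of $X$ is a rank $c$ subbundle $\Z$ of a trivial bundle on $\PP^1$, and $Y\in H^0(\Z(1))$. We have $h^0(\Z(1))\le c+h^0(\Z)$, where $H^0(\Z)$ consists of the constant $T$ commuting with $X$.

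Suppose $h^0(\Z)>1$. The pairs $(X,T)$ with $T$ not scalar depend on at most $o(T)+\nu(T)+2c(T)\le2m+3-k$ parameters. If $c>k$ the inequality is strict, since the general matrix commuting with $T$ is regular. Adding $c$ gives at most $2m+k$ in either case.

Suppose $h^0(\Z)=1$. The dimension is then at most $2(m-c+\nu)+c+1$. This is at most $2m+k$ unless $c=\nu=k$. In that case it exceeds $2m+k$ by one, so only a general $X$ remains to be considered. All members of a general pencil are regular. Hence $\Z=\bigoplus_{i<k}\OO(-i)$, and the dimension is $2m+3$.
\end{proof}

\begin{Prop}\label{barth}
(i) $\LL^\circ(3,6)$ has excess $0$, and $\LL^\circ(4,8)$ has excess at most $2$.

(ii) $\LL^\circ(k,2k+2)$ is irreducible of excess $0$ for $k\le4$. It has excess at most $1$ for $k=5$.
\end{Prop}

\begin{proof}
We may assume $k\ge3$. Take coordinates $x,y,z,t$. It suffices to treat the dense open set where the complex is trivial on the line $z=t=0$. The restrictions to this line form one orbit of $GL_k\times\mathrm{Sp}(W)$, of the expected dimension. Fixing the restriction gives Barth's normal form
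\[
L=(x\mathbf 1+X,\ y\mathbf 1+Y,\ i,\ j),\qquad [X,Y]+ij^t-ji^t=0.
\]
Here $X,Y$ are symmetric matrices and $i,j$ are columns, all linear in $z,t$. If $w=2k$ the columns $i,j$ are absent, so (i) follows from Lemma \ref{comm}.

For (ii), fix $(X,i)$ and apply (C2). A dependence among the equations is a triple $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ of skew matrices that annihilates all $[X,Y]$ and satisfies $\Sigma i=0$, where
\[
\Sigma=\begin{pmatrix}\sigma_0&\sigma_1\\\sigma_1&\sigma_2\end{pmatrix},\qquad i\in\kk^{2k}.
\]
By Lemma \ref{comm} and (C2), the pairs $(X,\sigma)$ depend on at most $2m+k(k-3)/2$ parameters. So the $\sigma$ with $\rk\Sigma\ge4$ contribute an excess of at most $k(k-3)/2-4$.

If $\rk\Sigma=2$, write $\Sigma=(u_0,u_1)\wedge(v_0,v_1)$. Skewness of $\sigma_1$ gives $u_0v_1=v_0u_1$ in the symmetric algebra. By unique factorization, $\sigma_1=\sigma_2=0$ after a change of $z,t$. The condition on $X$ becomes $[X(0),\sigma_0]=0$. The skew centralizer of $X(0)$ has dimension $\binom k2-o$, so such pairs $(X(0),\sigma_0)$ with $\sigma_0\ne0$ depend on at most $\binom k2+\nu\le m-1$ parameters. Allowing one parameter for the point of $\PP^1$, the contribution is at most $-2$.

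Thus the part with positive corank has negative excess for $k\le4$, and excess at most $1$ for $k=5$. Its complement is a vector bundle over an irreducible base.
\end{proof}

\section{Irreducibility of $\G(2,k)$ and $\F(c,k)$}\label{irred}

\begin{Prop}\label{G}
For type $\mathrm I(1,0)$ the scheme $\X$ is irreducible, and its equations have corank $0$ at a general point.
\end{Prop}

\begin{proof}
It is nonempty by \cite[Section 3]{AJTT}. Here $L\in\LL(k,2k+4)$ is surjective, $N=N'$, and the row $Q$ satisfies linear equations of corank $\dim N_2$. For $k\le3$, Lemma \ref{elem}(ii) shows that $\X$ is open in a tower of vector bundles.

Let $k=4$, so that the expected dimension for $L$ is $132$. We show that the surjective $L$ form an irreducible variety, and that $\dim N_2=j>0$ occurs only in codimension greater than $j$. Note that $\dim N_0$ is $16$ minus the width of $L$. Surjectivity means that
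\begin{equation}\label{rank2}
\dim S_1v\ge2\quad\text{for all }0\ne v\in N_0^*.
\end{equation}

\emph{Width at most $10$.} The rows lie in $U^\perp\otimes S_1$ for a $2$-dimensional subspace $U\subset W$. If $U$ is nondegenerate, Proposition \ref{barth} gives at most $20+100$ parameters. If $U$ is isotropic, then $L=(L_0,u_1,u_2,0,0)$ with $L_0\in\LL^\circ(4,8)$ by Lemma \ref{elem}(i). This gives at most $19+32+70$ parameters. So the codimension is at least $11$, whereas $\dim N_2\le10$ by Lemma \ref{elem}(ii).

\emph{Width $11$.} The matrices of width at most $11$ have the form $(L_0,u,0)$ with $L_0\in\LL^\circ(4,10)$. They form an irreducible set of dimension at most $11+16+100$. Its general member has $N_2=0$, since a general instanton $G$ of charge $4$ has $H^1(G(2))=0$ \cite{HH}. So $N_2\ne0$ occurs in codimension at least $6$, and it suffices to show that $\dim N_2\le5$.

The space $N_0=hN_{-1}+h'N_{-1}$ has dimension $5$, so $\bar N=N/hN$ satisfies $\dim\bar N_0\le2$. From degree $0$ on, $\dim\bar N_t$ decreases strictly until it vanishes \cite[Lecture 14]{Mu}. Hence $\dim\bar N_1\le1$ and $\dim N_2\le\dim N_1$. If $\bar N_1=0$ we are done. Otherwise $\dim\bar N_0=2$, so $h\eta=0$ for some $0\ne\eta\in N_{-1}$. If $S_1\eta=0$, then $N_2=(N/S\eta)_2=0$. If not, $h$ has a kernel on $N_0$, and $\dim N_1\le4+1$.

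\emph{Width $12$: irreducibility.} By \eqref{rank2}, a point of $\PP(N_0^*)=\PP^3$ lowers the width of at most one pencil of rows. The pencils depend on four parameters, so two general rows have width $8$. Fix them, and let $\Gamma\subset W\otimes S_1$ be the space of rows orthogonal to both. The remaining equations are $\langle r_3,r_4\rangle=0\in S_2$, with $r_3,r_4\in\Gamma$.

A quadratic form $f\in S_2^*$ of rank $r$ makes $W\otimes(S_1/\ker f)$ a symplectic space of dimension $12r$. The image of $\Gamma$ in it has codimension $r(r+1)$. So the rank $\rho(f)$ of the form $f\langle\,,\rangle$ on $\Gamma$ is at least $8,12,12,8$ for $r=1,2,3,4$. The cone $\{\rho\le10\}$ meets the hypersurface $\det f=0$ only in forms of rank at most $1$, so it has dimension at most $5$.

Hence, for each $\rho$, the nonzero $f$ with $\rho(f)=\rho$ depend on fewer than $\rho$ parameters. By (C2), the part where the equations for $r_4$ have positive corank has negative excess. This proves irreducibility.

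\emph{Width $12$: the locus $N_2\ne0$.} A nonzero $\phi\in N_2^*$ generates a submodule $R=S/I$ of the dual of $N$, with $R_2\subset N_0^*$ and $R_3\subset N_{-1}^*$. We have $R_3=N_{-1}^*$, because $(N/S\eta)_2=0$ for every $\eta\ne0$.

Suppose that $hR_2=R_3$. Then $\dim R_2=4$, and the operators $h^{-1}x$, $x\in S_1$, act on $R_2$. Their commutators vanish on $hR_1$, which has codimension at most $1$ by Green's restriction theorem \cite{Gr}. Such operators have a common eigenvector, by the usual proof of the Laffey--Guralnick theorem. Namely, let $a\ne0$ be a singular operator in the family. If $\ker a\subset hR_1$ then $\ker a$ is invariant, and otherwise $\operatorname{im}a$ is invariant; now use induction. A common eigenvector contradicts \eqref{rank2}.

So $\dim R_3=4$ and $(R/hR)_3\ne0$. This is the extremal case of Green's theorem, in which $I_3$ is the space of cubics containing a line $\ell$ \cite[Theorem 3]{Gr}, \cite{BZ}. As $N$ is generated in degree $-1$, it follows that $I_\ell\phi=0$. Hence $\ker(L|_\ell)=\OO_\ell^7\oplus\OO_\ell(-4)$, and $(N/I_\ell N)_0^*$ is a hyperplane of $N_0^*$. By \eqref{rank2} there is only one such line. Thus $\dim N_2=1$.

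It remains to count these $L$. Let $\ell=\{z=t=0\}$. In suitable bases $L|_\ell$ has rows $xe_i+ye_{i+1}$, where $e_1,\dots,e_5$ span an isotropic subspace. The line, the subspace and $L|_\ell$ depend on at most $4+25+40$ parameters.

Write $L=(L|_\ell+X,Y,j)$, with blocks $X,Y,j$ of $5,5,2$ columns, linear in $z,t$. The equations force $Y$ to be a Hankel matrix, so $Y$ and $j$ give $16$ parameters each. The $40$ coefficients of $X$ satisfy $18$ affine equations, with cokernel $(\wedge^2D)_0$ for $D=\coker Y$ over $\kk[z,t]$. This is a quotient of $\wedge^2D_0$, and $\dim D_0=3$ because $Y$ has width $5$. The total is at most $69+32+25=126$, so the codimension is at least $6$.
\end{proof}

\begin{Prop}\label{F}
For type $\mathrm{III}(c)$ the scheme $\X$ is irreducible, and its equations have corank $0$ at a general point.
\end{Prop}

\begin{proof}
For $k=0$ there are no equations, and the family is nonempty by \cite{Ein}. Let $1\le k\le3$, and let $G$ be an instanton of charge $k$. The bundle $G(c)$ is globally generated by Lemma \ref{elem}(ii). So a general section defines a symplectic monad
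\[
\OO(-c)\to\OO(c-1)\oplus G\oplus\OO(1-c)\to\OO(c).
\]
Its cohomology has no sections. Thus $\X\ne\emptyset$.

In general $P$ is a nonzero linear form $x$, defining a plane $H$, and $q$ is one column. Hence $\widetilde{N'}\cong\OO_Y$ for a finite scheme $Y\subset H$, and $L$ lies in the irreducible variety $\LL^\circ(k,2k+2)$. For fixed $(x,L)$, the remaining equations are linear of corank $j=\dim(N'/xN')_c$.

On $H$, any $k+1$ general columns of $L$ form the Hilbert--Burch matrix of a scheme $Y'$ of length $\binom{k+1}2$. They present its canonical module $\omega$. Since $Y'$ imposes independent conditions on conics, $j=|Y|$. So it suffices to show that the pairs $(x,L)$ with $Y\ne\emptyset$ have codimension greater than $|Y|$.

The condition $Y\ne\emptyset$ has positive codimension for $L$, and $x$ satisfies $h_Y(1)$ conditions. This suffices if $h_Y(1)=|Y|$. A line meets $Y$ in length at most $k$, so only the case $k=3$ remains.

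Suppose $|Y|\ge5$. The elements of $\omega_0$ are the functionals on $H^0(\OO_{Y'})$ that vanish on constants. A nonzero one therefore generates a subsheaf of length at least $2$. So $L|_H$ has width $4$, and $L$ has width at most $7$. Then $L=(L_0,u,0)$ with $L_0\in\LL^\circ(3,6)$, which gives at most $7+12+42=66-5$ parameters. The codimension is at least $5+3>|Y|$.

If $|Y|\le4$, then $|Y|\le h_Y(1)+1$. So it suffices to show that $|Y|\ge2$ occurs only in codimension at least $2$. Two general rows of $L$ are surjective. We may therefore work in the vector bundle of third rows over the surjective part of $\LL(2,8)$.

Over the pairs of rows of width $8$, degeneracy at a given point is a linear condition of constant codimension $4$. So the locus $Y\ne\emptyset$ is irreducible there. It contains a matrix with $|Y|=1$: take two null correlation bundles, and sections of their twists vanishing on two pairs of skew lines with a single common point.

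The pairs of smaller width form an irreducible proper subset, since $\LL(2,6)$ is irreducible. Its preimage contains a surjective $L$, namely the monad of a 't~Hooft instanton of charge $3$ with a jumping line of order at least $2$. So the locus $Y\ne\emptyset$ has codimension at least $2$ there.
\end{proof}

\section{Monads of type I with $s\le2$}\label{small}

We first draw some consequences of stability. Since $H^0(\ker\beta)=H^0(A^\vee)$, a nonzero section of $\ker\beta$ vanishes nowhere. In particular, in types I and II the columns of $P$ are linearly independent. Part (iii) below uses Hartshorne's unstable planes.

\begin{Lemma}\label{stab}
Let $E$ have type I or II, and put $\varepsilon=0$ or $1$ accordingly.

(i) No nonzero element of $M_{-2}$ is killed by two independent linear forms. No nonzero linear form kills two independent elements of $M_{-2}$.

(ii) The generic rank $\rho$ of $P$ satisfies $3\rho\ge2b-\varepsilon$. If equality holds and $\rho=s$, then $\dim\Supp K\le1$.

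(iii) In Lemma \ref{corank}(c) one has $u\le n-3$. If $b=1$, then $u\le n-5$.
\end{Lemma}

\begin{proof}
(i) Two forms killing one element give a Koszul syzygy of $P$. This is a section of $\ker\beta$ vanishing on a line, which is impossible.

The kernel of $x$ on $M_{-2}$ is $H^0(E_H(-1))$, where $H=\{x=0\}$. Since $M_{-3}=0$, we have $H^0(E_H(-2))=0$. So a nonzero section gives
\begin{equation}\label{plane}
0\to\OO_H(1)\to E_H\to\mathcal I_{Z,H}(-1)\to0,\qquad|Z|=n+1,
\end{equation}
and $h^0(E_H(-1))=1$.

(ii) The sheaf $\mathcal R=\ker P$ has rank $b-\rho$ and $c_1(\mathcal R)\ge b-2\rho$. The inequality is strict if $\rho=s$ and $\dim\Supp K=2$. The image of $\mathcal R$ in $E$ is isotropic, so it has rank at most $1$, and it has negative degree if it is nonzero. The kernel of $\mathcal R\to E$ lies in $A^\vee$. Hence $c_1(\mathcal R)\le\varepsilon-(b-\rho)$.

(iii) The module $M/xM$ embeds in $R=H^1_*(E_H)$, with equality in degree $2$. Trivialize $\OO_Z(1)$ by $h$, and write $\OO_Z$ also for its ring of sections. By \eqref{plane}, $R_t=\OO_Z$ for $-3\le t\le0$, and $R_2=\OO_Z/S_1$. If $\xi\in\OO_Z$ is the image of $\xi_1$, then $u=n+1-\dim(S_1+S_4\xi)$.

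Let $Y,Z'\subset Z$ be defined by $\xi$ and by its annihilator. Then $|Y|+|Z'|=n+1$ and
\[
\dim(S_1+S_4\xi)\ge h_Y(1)+h_{Z'}(4).
\]
We have $h_Y(1)\ge\min(|Y|,2)$ and $h_{Z'}(4)\ge\min(|Z'|,h_{Z'}(1)+3)$. Also $h_{Z'}(1)=\dim S_1\xi\ge2$ by (i). This gives $u\le n-3$.

If $b=1$ there is only one linear relation, so $h_{Z'}(1)=3$. Then $u\le n-5$, except possibly when $|Z'|=3$. In that case $S_1\xi=\OO_Z\xi$. The Serre pairing of $R_{-2}$ with $R_{-1}$ is a nondegenerate $\OO_Z$-invariant form on $\OO_Z$. It vanishes on classes coming from $\PP^3$, because $H^2(\OO(-3))=0$. Hence $\xi^2=0$, so $Z'\subset Y$ and $h_Y(1)=3$. Again $u\le n-5$.
\end{proof}

\begin{Prop}\label{s12}
The excess of $\X$ is at most $k-1$ for type $\mathrm I(1,1)$, and at most $kb$ for type $\mathrm I(2,b)$.
\end{Prop}

\begin{proof}
For $s=2$ we write $(\wedge^2M')_0=(S/J)_4$, as after \eqref{wedge}.

\emph{Type $\mathrm I(1,1)$.} Here $k=n-3\le5$, and $L\in\LL^\circ(k,2k+2)$ by Lemma \ref{elem}(i). By Proposition \ref{barth} and Lemmas \ref{corank}(c) and \ref{stab}(iii), the excess is at most $1+(n-5)=k-1$.

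\emph{Type $\mathrm I(2,0)$.} Here $k=0$, and $J$ contains a complete intersection of four quadrics, with socle in degree $4$. If $J$ is larger, then $(S/J)_4=0$. The other matrices depend on at most $24+48$ parameters, fewer than the expected $85$.

\emph{Type $\mathrm I(2,1)$.} If $k=0$, the block $(P,Q)$ vanishes nowhere. So $J$ contains a complete intersection of type $(1,2,2,2)$, and $(S/J)_4=0$. Let $k=1$. Then $L$ has width at least $3$, so $N_1=0$ and $\dim N'_2\le1$.

Suppose that the two entries of $P$ define a line $\ell$. Let $\Z$ be the kernel of $(L,q)$. Since $N_1=0$, all sections of $\Z|_\ell(2)$ lift to $\PP^3$. The bundle $\Z|_\ell$ is $\OO_\ell^4\oplus\OO_\ell(-1)^2$ or $\OO_\ell^5\oplus\OO_\ell(-2)$, and it surjects onto $\OO_\ell(2)^2$. So on $\ell$ the space $J_4$ contains the multiples of two coprime cubics. Hence $\dim(S/J)_4\le1$, and Lemma \ref{corank}(b) applies.

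Otherwise $P=(x,0)^t$ in some basis, a condition of codimension $3$. Keep the entry $0$ fixed. The proof of Lemma \ref{corank}(c) then gives corank at most $u+\dim N'_2\le4$. So the excess is at most $1$.

\emph{Type $\mathrm I(2,2)$.} We use Lemma \ref{corank}(a). By Lemma \ref{stab}, $\det P\ne0$, and the entries of $P$ span $4$, $3$ or $2$ dimensions. These cases have codimensions $0,1,4$, and $\dim(\wedge^2K)_0=0,1,5$. So $P$ contributes at most $1$ to the excess, and it does so only when it vanishes on a line. If $k=0$, the nontrivial equation $\det Q=0$ on that line removes this $1$. For $k=1,2$ we must show that $\dim(K\otimes N')_0$ exceeds the codimension of $L$ by at most $2k-1$.

Suppose that $\Supp N'$ is finite. We may assume that the second row of $P$ defines a line $\ell$. Then
\[
\dim(K\otimes N')_0\le\dim N'_2+\dim(N'/I_\ell N')_2.
\]
Both terms vanish if $L$ is surjective. The first is at most $k^2$, by Lemma \ref{elem}(iii) when $k=2$. The second is at most $k$, and it vanishes unless $\ell$ meets $\Supp N'$, which imposes two further conditions. So the difference is at most $k^2-1\le2k-1$.

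Suppose that $\Supp N'$ contains an integral curve $D$. On its normalization, $\widetilde{N'}$ has an invertible quotient of positive degree. This is also a quotient of the cokernel of $P^t\colon\OO(-2)^2\to\OO(-1)^2$, which forces $P|_D=0$. So $D$ is a line $\ell$, and $P$ is triangular in suitable bases. Hence $\dim(K\otimes N')_0$ is bounded by a sum of two numbers $\dim(N'/xN')_2$, where $H=\{x=0\}$ is a plane through $\ell$.

Each of these numbers is at most $k+3$. This is clear for $k=1$. For $k=2$ it follows from Lemma \ref{elem}(iv), provided that $L|_H$ has width at least $3$. If it did not, $(L,q)$ would give a surjection $\OO_H^2\oplus\OO_H(-1)^2\to\OO_H(1)^2$. By the Buchsbaum--Rim complex, this has no syzygy of degree $2$. Then \eqref{eqs} would give $P|_H=0$, which is false.

Finally, $L$ has codimension at least $8$ for given $\ell$. For $k=1$ it vanishes on $\ell$. For $k=2$, either a row vanishes on $\ell$, which leaves $1+12+17$ parameters, or $L|_\ell$ has width $1$ and no zero row, which leaves at most $9+20$. The expected dimension is $38$. So the difference is at most $2(k+3)-8=2k-2$.

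\emph{Type $\mathrm I(2,3)$.} Here $k=n-5$ and $w=2k$. By Lemma \ref{stab}(ii), the sheaf $\coker P^t$ is $\mathcal I_X(1)$ for a cubic curve $X$. Modulo torsion, its restriction to an integral surface $\Sigma$ is $\mathcal I_{X\cap\Sigma,\Sigma}(1)$, which receives no nonzero map from $\OO(1)$. Hence $\dim\Supp N'\le1$. So $L\in\LL^\circ(k,2k)$, which has excess $0$. The linear complex of $L$ resolves $N'$, so $\dim N'_t=k(t+2)$.

Suppose that $x\xi_1=0$ for some nonzero $x$ and $\xi_1$. By Lemma \ref{stab}(i), the second row of $P$ defines a line $\ell$. In Lemma \ref{corank}(c) we have $u\le k+2$ and $v=h^1(\Z(2))$, where $\Z=\ker((L,q)|_\ell)$. This bundle has degree $-k-3$ and no positive summand, so $v\le k$. If $k=1$, then $N/I_\ell N$ is cyclic and killed by two coprime binary quadrics, so $v=0$. In all cases $u+v\le3k$.

Otherwise every nonzero combination of the rows of $P$ defines a point, and the entries of $P$ span $S_1$. Then $(S/J)_4=0$. Also $\dim(K\otimes N)_0\le\dim N_2$, because $(N/I_pN)_2=0$ for every point $p$.

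The columns of $q$ generate a nonzero torsion free quotient of $\widetilde{N'}$ on some integral curve. Their linear multiples span at least three dimensions: one column suffices unless the curve is a line, and on a line at least two columns are independent. So $\dim N_2\le4k-3\le3k$, and Lemma \ref{corank}(b) applies.
\end{proof}

\section{The remaining monads}\label{rest}

By Lemma \ref{stab}(ii), type $\mathrm I(3,5)$ does not occur, and $P$ has generic rank $3$ in types $\mathrm I(3,4)$ and II. In type II we regard $P$ as a map $T_{\PP^3}\oplus\OO(1)^{b-4}\to\OO(2)^3$. Put $K'=K/S\xi_1$, where $\xi_1$ is general.

\begin{Prop}\label{s3}
The excess of $\X$ is at most $\mu+2$ for types $\mathrm I(3,4)$ and II.
\end{Prop}

\begin{proof}
\emph{Types $\mathrm I(3,4)$ and $\mathrm{II}(5)$.} We first show that $\dim\Supp K\le1$. For $\mathrm{II}(5)$ this is Lemma \ref{stab}(ii). For $\mathrm I(3,4)$, a common factor of the maximal minors of $P$ would give a section of $E(1)$, vanishing on a Gorenstein curve $Y$ of degree $9$. Then $M_{-2}=H^0(\OO_Y(-1))$ generates an ideal $\mathcal J\subset\OO_Y$ of square zero, since $M_{-3}=0$. So $\mathcal J$ has multiplicity at most $4$, and $h^0(\mathcal J)\le3+4$. This contradicts $\dim S_1M_{-2}=8$.

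Next, no linear form kills $\xi_1$. Otherwise Lemma \ref{stab}(i) would give an injective morphism $\xi\mapsto x(\xi)$ from $\PP^2$ to $\PP(S_1)$. The tensors $\xi\otimes x(\xi)$ would then span at least six dimensions, but they lie in the span of the $b$ columns of $P$. So the last two rows of $P$ have width $b$. By Lemma \ref{elem}(iv), $\dim K'_2\le10$ if $b=4$, and $\dim K'_2\le6$ if $b=5$.

The degeneracy curve of $P$ has degree $6$ and lies on no quadric if $b=4$. It has degree $4$ if $b=5$. If $P$ has rank at most $1$ along an integral curve, the degeneracy curve contains its first infinitesimal neighbourhood. So such a curve is a line. There are three cases:
\begin{itemize}
\item[(1)] $P$ has rank at most $1$ only on a finite set;
\item[(2)] $P$ has generic rank $1$ on some line, but vanishes on no line;
\item[(3)] $P$ vanishes on a line.
\end{itemize}

The restriction of $P$ to a given line depends on $24$ parameters for $b=4$, and on $21$ for $b=5$. The restrictions of rank at most $1$ depend on at most $10$ and $9$ parameters, respectively. The last row of $P$ contributes to \eqref{wedge} at most $1$ in cases (1) and (2), and at most $5$ in case (3). Let $j_1$ be $\dim(\wedge^2K)_0$ minus the codimension of $P$. We obtain the following bounds for $j_1$:
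\[
\begin{array}{c|cc}&\text{case (2)}&\text{case (3)}\\\hline
b=4&11-10&15-20\\b=5&7-8&11-17\end{array}
\]
For $k=0$, Lemma \ref{corank}(a) settles cases (2) and (3).

In case (1), $\Supp K'$ is finite. Let $D$ be the Cohen--Macaulay module of Lemma \ref{elem}(iii) for the last two rows of $P$, so that $\dim D_t=4$ for $t\ge-1$. Let $k=0$, and write $M'/S\xi_1=D/R$. Then $R$ is generated in degrees at most $2$, and $R_1\ne0$. If $\dim R_2=1$, then $R_2=S_1R_1=hR_1$. All later $R_t$ would then have dimension $1$, although $M'$ has finite length. So $\dim(M'/S\xi_1)_2\le2$.

The module $M'/(\xi_1,\xi_2)$ is a finite length quotient of a polynomial ring in one variable, with relations in degrees at most $2$. So it vanishes in degree $2$. By \eqref{wedge} and Lemma \ref{corank}(b), the excess is at most $2$.

Now let $k=1$, so that $b=5$ and $\mu+2=9$. Four equations hold identically, so we need the bound $5$ from Lemma \ref{corank}(a). In case (1) we have $j_1\le3$: the fifth column is nonzero in $D$, and the last row contributes only in positive codimension.

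The two entries of $L$ are independent. Otherwise, on a plane where they vanish, $q$ and $\gamma$ would give a subbundle $\OO(-1)\oplus\OO$ of $\OO(1)^5$ killed by $P$. The quotient has $c_1=6$, so $P$ would map it isomorphically onto $\OO(2)^3$. This contradicts the value of $c_2$.

So $L$ defines a line $\ell$. If $P|_\ell$ has generic rank $\rho$, then
\[
\dim(K\otimes N')_0=\dim(K/I_\ell K)_1\le12-3\rho.
\]
This number is zero for a general line, and $\rho\le2$ holds for only finitely many lines. Subtracting the codimension of $L$ leaves at most $2,2,5,8$ for $\rho=3,2,1,0$. The totals in cases (1), (2), (3) are at most $3+2$, $-1+5$ and $-6+8$.

\emph{Type $\mathrm{II}(4)$.} The rows of $P$ span a net of 2-forms, that is, of sections of $\Omega_{\PP^3}(2)$. A net of decomposable forms would either have a zero column or give $xM_{-2}=0$ for some $x\ne0$. So the general row is nondegenerate. By \eqref{wedge} and Lemma \ref{corank}(b), it suffices to show that $\dim(M'/S\xi_1)_2\le4$.

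Each decomposable row vanishes on a line, and these lines sweep out surfaces contained in the quadric $\det P=0$. The generic rank of $P$ along each such surface is $2$. Otherwise the square of its equation would divide $\det P$, so it would be a plane $x=0$. On that plane the decomposable rows in question are multiples of $dx$, while a nondegenerate row is not.

The last two rows degenerate on a curve $D$ with resolution $0\to\OO(-2)^2\to\Omega_{\PP^3}\to\mathcal I_D\to0$, and $\widetilde{K'}$ is invertible on $D$. Each line $\ell\subset D$ is the zero line of a general decomposable row. Suppose that the $Q$-part of this row vanished on $\ell$. By \eqref{eqs}, its $C$-part would give a subbundle $\OO_\ell(-2)\subset T_{\PP^3}|_\ell$ killed by $P$. The image of $P|_\ell$ would then have rank $2$ and degree $6$, which is impossible in $\OO_\ell(2)^3$.

So a general column of $Q$ generates $\widetilde{K'}$ at the generic points of $D$. Its quadratic multiples span at least $10-h^0(\mathcal I_D(2))=6$ dimensions. Since $\dim K'_2\le10$ by Lemma \ref{elem}(iv), we are done.
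\end{proof}

\begin{Prop}\label{IV}
For type $\mathrm{IV}(i,k)$ with $(i,k)\ne(0,0)$, the excess of $\X$ is less than $\mu$.
\end{Prop}

\begin{proof}
\emph{Type $\mathrm{IV}(0,1)$.} The second row generates a complete intersection $I$ of type $(1,1,2,2)$. The equations for the first row have corank $\dim(S/I)_4=0$.

For $i=1$, the first column of $\beta$ has a single nonzero entry, a linear form $x$. The linear entries of the second row are independent. Otherwise a Koszul syzygy with the first column would give a section of $E$.

\emph{Type $\mathrm{IV}(1,0)$.} Fix the second row, with ideal $I$. The corank is $j=\dim(S/I)_5$, and it is zero for a general row. For $n=7$, $I$ contains a complete intersection of type $(1,1,3,4)$, so $j\le1$.

For $n=8$, the entries have degrees $1,2,2,3,4$. If the two quadrics are coprime modulo the linear form, $I$ contains a complete intersection of type $(1,2,2,4)$, and $j\le1$. Otherwise the row has codimension at least $4$. Then $I$ contains a complete intersection of type $(1,2,3,4)$, and $j\le3$. So the excess is $0$.

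\emph{Type $\mathrm{IV}(1,1)$.} We need the bound $2$, and we use Lemma \ref{corank}(a). Here
\[
P=\begin{pmatrix}x&p_1&p_2\\0&m_1&m_2\end{pmatrix},\qquad\deg p_i=2,\quad\deg m_i=1.
\]
By stability the minors have no common factor. So the sheaf $\coker P^t$ is $\mathcal I_X(1)$ for a curve $X$. As for type $\mathrm I(2,3)$, it follows that the two entries of $L$ define a line $\ell$.

If $P|_\ell$ has generic rank $\rho$, then $\dim(K\otimes N')_0\le9-3\rho$. This number is zero for a general line, and $\rho\le1$ holds for only finitely many lines. Subtracting the codimension of $L$ leaves at most $2,2,5$ for $\rho=2,1,0$.

We have $(\wedge^2K)_0=(S/(x,m_1,m_2,p_1,p_2))_5$. If $P$ vanishes on no line, this space has dimension at most $2$, and it is nonzero only in codimension at least $2$. If $P$ vanishes on a line, its dimension is $6$ and the codimension is $8$. So the excess is at most $2$, except that the bound is $3$ when $\rho=0$.

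In that case take $L=(x,y)$ and write $P=xP_1+yP_2$. The middle equations in \eqref{eqs} are solved by arbitrary $q$ and $Q=\pm(P_2q^t,-P_1q^t)$. The last equation requires $\det Q=0$ on $\ell$. This condition is nontrivial, since $P_1$ has rank $2$ and the second rows of $P_1$ and $P_2$ are independent. It lowers the bound to $2$.
\end{proof}

\section{Components of $\B(6)$, $\B(7)$ and $\B(8)$}\label{final}

\begin{proof}[Proof of Main Theorems \ref{MT1} and \ref{MT2}]
Let $Z$ be a component of $\B(n)$ not contained in $\overline{\mathcal I(n)}$. Its general point has one of the types of Section \ref{monads}. By Proposition \ref{count}(ii) and Propositions \ref{s12}, \ref{s3} and \ref{IV}, this type is $\mathrm I(1,0)$, III or $\mathrm{IV}(0,0)$.

For these types $\mu=0$ and $\X$ is irreducible, with $(\wedge^2M)_0=0$ at its general point. This follows from Propositions \ref{G} and \ref{F}, and in type $\mathrm{IV}(0,0)$ there are no equations. So $Z$ is the closure of one of the listed sets. Each listed set has dimension $8n-3+\delta$, which gives the stated numbers.

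By Proposition \ref{count}(iii), the tangent space at a general point of a listed set has dimension $8n-3+\delta+\dim(\wedge^2M)_{-4}$. The last term is zero for $\G(2,k)$, by degrees. It is zero for $\N(b)$ and $\F(4,0)$, because $M$ is cyclic. For $\F(4,1)$, the space $(\wedge^2M)_{-4}$ is a quotient of $S_1$ in which the entries of $L$ vanish, so it is zero for general $L$. Hence the closures of these sets are generically smooth components.

It remains to treat $\F(3,k)$. The parity of $h^1(E(-2))$ is constant on each connected component of $\B(n)$ \cite[Corollary 2.4]{Ha}. This number is $0$ on $\mathcal I(n)$, and it is $1,3,4,6$ on $\G(2,\cdot)$, $\F(3,\cdot)$, $\N(\cdot)$, $\F(4,\cdot)$. So a component containing $\F(3,k)$ is either its own closure or $\overline{\G(2,k+1)}$. The second option is impossible: the two sets are irreducible, constructible and disjoint, and $\dim\F(3,k)=8n-k\ge8n-3$.

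Thus $\overline{\F(3,k)}$ is a component. For its points, $\wedge^2M$ has $k$ generators in its lowest degree $-4$. So the general tangent space has dimension $8n>8n-k$, and the component is generically non-reduced.
\end{proof}

The classification is collected in Table \ref{tab}.

\begin{table}[h]
\centering
\caption{Components of $\B(n)$ outside $\overline{\mathcal I(n)}$}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$&Family&$(s_0,s_1,\dots)$&Dimension&General tangent space\\\hline
6&$\G(2,2)$&$(4,1)$&45&45\\
&$\F(3,1)$&$(2,1,1)$&47&48\\\hline
7&$\G(2,3)$&$(5,1)$&53&53\\
&$\F(3,2)$&$(3,1,1)$&54&56\\
&$\N(1)$&$(1,2,1)$&55&55\\
&$\F(4,0)$&$(1,1,1,1)$&65&65\\\hline
8&$\G(2,4)$&$(6,1)$&61&61\\
&$\F(3,3)$&$(4,1,1)$&61&64\\
&$\N(0)$&$(2,2,1)$&62&62\\
&$\F(4,1)$&$(2,1,1,1)$&72&72\\\hline
\end{tabular}
\end{table}

\noindent\textbf{Remark.} For $n=5$, \cite{AJTT} also treats the rationality of the components. We do not address rationality here.

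\end{document}
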